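\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\hX}{\widehat X}
\newcommand{\hT}{\widehat T}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}

\title{Cones over plane curves and characteristic numbers of singular projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The Riemann--Roch theorem imposes congruences on the Chern numbers of a smooth projective variety. For instance, $c_1$ is even for a curve, and $c_1^2+c_2$ is a multiple of $12$ for a surface (see, e.g., \cite{Hirzebruch}). A.~Buryak (\cite{Buryak}) showed that no restriction survives when singularities are allowed. We give a short proof of his theorem.

The numbers in question were introduced by W.~Ebeling and S.~M.~Gusein-Zade (\cite{EG}). Let $X$ be a complex projective variety of pure dimension $n\ge1$, lying in a smooth variety $M$. As in \cite{Buryak}, a variety may be a disjoint union of several components. The Nash transform $\hX$ is the closure of the set $\{(x,T_xX)\mid x\in X_{reg}\}$ in the Grassmann bundle $Gr_n(TM)$. The tautological bundle restricts to a bundle $\hT X$ of rank $n$ on $\hX$, and the pair $(\hX,\hT X)$ does not depend on the embedding. To each of the $p(n)$ partitions $I=(i_1,\ldots,i_r)$ of $n$ one assigns the integer
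\begin{gather*}
c_I[X]=\langle c_{i_1}(\hT X)\cdots c_{i_r}(\hT X),[\hX]\rangle .
\end{gather*}

\begin{theorem}[Buryak]
Let $n\ge1$. Every vector in $\Z^{p(n)}$ is the vector $(c_I[X])$ of characteristic numbers of some $n$-dimensional projective variety $X$.
\end{theorem}

The proof in \cite{Buryak} reduces the Theorem to Lemma~\ref{units} below and establishes that lemma from three ingredients. A calculation on flag varieties gives a congruence for the cone over a Veronese variety. The case $n=1$ is treated separately, with the cuspidal cubic and the local Euler obstruction. Negative values come from the theorem of cobordism theory that the negatives of the Chern numbers of a smooth projective variety are again the Chern numbers of such a variety (see \cite{Stong}).

We keep Buryak's reduction, his idea of using cones, and the cuspidal cubic. The new step is to take, in every dimension, cones over \emph{plane curves}. Their tangent hyperplanes move in a one-parameter family, and so the relevant number is a linear function of the degree and the class of the curve. Two curves then suffice for all dimensions and both signs, and neither flag varieties, Euler obstructions nor cobordism theory are needed. The generating function used in the reduction is a standard device (cf.\ \cite[\S16]{MS}, \cite{Merkurjev}). Formula (\ref{hyp}) belongs to the classical theory of polar classes (cf.\ \cite{Piene}, and \cite{Aluffi}, where Chern--Mather classes of cones are also computed). We prove both the reduction and this formula below.

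\begin{proof}[\bf Proof of the Theorem]
Take variables $b_1,b_2,\ldots$ with $\deg b_i=i$, and put $b_I=b_{i_1}\cdots b_{i_r}$. Let $t_1,\ldots,t_n$ be the Chern roots of $\hT X$. Define a homogeneous polynomial of degree $n$ with integer coefficients by
\begin{gather*}
\Phi(X)=\Big\langle\prod_{j=1}^n(1+b_1t_j+b_2t_j^2+\cdots),[\hX]\Big\rangle=\sum_I s_I[X]\,b_I .
\end{gather*}
Thus $s_I[X]$ is the value on $[\hX]$ of the monomial symmetric polynomial of type $I$ in the $t_j$. In particular, the coefficient of $b_n$ is
\begin{gather*}
s_n[X]=\langle t_1^n+\cdots+t_n^n,[\hX]\rangle .
\end{gather*}
The monomial symmetric polynomials and the products of elementary ones are two $\Z$-bases of the group of symmetric polynomials of degree $n$. So the vectors $(s_I[X])$ and $(c_I[X])$ differ by a fixed automorphism of $\Z^{p(n)}$. Call a polynomial \emph{realizable} if it equals $\Phi(X)$ for some $X$. We have to show that every homogeneous element of $\Z[b_1,b_2,\ldots]$ of degree $n$ is realizable.

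We have
\begin{gather}\label{ring}
\Phi(X\sqcup X')=\Phi(X)+\Phi(X'),\qquad \Phi(X\times X')=\Phi(X)\Phi(X'),
\end{gather}
where in the first formula $\dim X=\dim X'$. The first formula is clear. For the second, note that $T_{(x,x')}(X\times X')=T_xX\oplus T_{x'}X'$ at smooth points. Passing to closures, we see that the Nash transform of $X\times X'$ is $\hX\times\hX'$, and that its bundle is the direct sum of the pullbacks of $\hT X$ and $\hT X'$.

\begin{lemma}\label{units}
In each dimension $n\ge1$ there are projective varieties $K_+$ and $K_-$ with $s_n[K_+]=1$ and $s_n[K_-]=-1$.
\end{lemma}

Postponing the proof of the lemma, we argue by induction on $n$. Suppose that $I$ is a partition of $n$ with $r\ge2$ parts. Then $\pm b_{i_1},b_{i_2},\ldots,b_{i_r}$ are realizable by the induction hypothesis, and hence so is $\pm b_I$ by (\ref{ring}). The polynomial $\Phi(K_\pm)$ equals $\pm b_n$ plus an integer combination of these $b_I$ (there are none if $n=1$). We cancel this combination by adding components to $K_\pm$, and conclude that $\pm b_n$ is realizable too. So all monomials of degree $n$ are realizable with both signs, and disjoint unions give all their integer combinations.
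\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{units}]
Let $C\subset\P^2$ be the curve defined by an irreducible form $f(x_0,x_1,x_2)$ of degree $d$, and let $\nu\colon S\to C$ be its normalization. Taking the tangent line at a smooth point extends to a morphism $\ell\colon S\to\check\P^2$ to the dual plane, given by the gradient of $f$. The \emph{class} of $C$ is the number $d^*=\deg\ell^*\mathcal O(1)$. The same equation $f(x_0,x_1,x_2)=0$ defines a hypersurface $X\subset\P^{n+1}$. It is the cone over $C$ with vertex $\P^{n-2}$, and for $n=1$ it is $C$ itself.

\begin{lemma}\label{cone}
For this cone, $s_n[X]=(n+1)d-nd^*$.
\end{lemma}

\begin{proof}[\bf Proof]
A point of $Gr_n(T\P^{n+1})$ is a pair $(x,H)\in\P^{n+1}\times\check\P^{n+1}$ with $x\in H$, and the tautological bundle has fibre $T_xH$ there. Let $h$ and $u$ be the hyperplane classes of the two factors. If we regard $x$ and $H$ as subspaces of $\C^{n+2}$, then
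\begin{gather*}
T_x\P^{n+1}/T_xH=\operatorname{Hom}(x,\C^{n+2}/H).
\end{gather*}
These quotients form a line bundle with first Chern class $h+u$. The sum of the $n$-th powers of the Chern roots is additive in exact sequences, and for $T\P^{n+1}$ it equals $(n+2)h^n$ by the Euler sequence. Therefore
\begin{gather}\label{hyp}
s_n[X]=\langle (n+2)h^n-(h+u)^n,[\hX]\rangle .
\end{gather}

Write $\C^{n+2}=\C^3\oplus\C^{n-1}$. For $q\in S$, regard $\nu(q)\subset\ell(q)$ as a line and a plane in $\C^3$, and put
\begin{gather*}
L_q=\P(\nu(q)\oplus\C^{n-1}),\qquad H_q=\P(\ell(q)\oplus\C^{n-1}).
\end{gather*}
The variety $Y=\{(x,q)\mid q\in S,\ x\in L_q\}$ is a $\P^{n-1}$-bundle over $S$. Its projection to $X$ is an isomorphism over the dense open set where $(x_0:x_1:x_2)$ is a smooth point of $C$. Over this set $H_q$ is the tangent hyperplane to $X$ at $x$, because $f$ involves only $x_0,x_1,x_2$. Since $Y$ is compact and irreducible, the morphism $(x,q)\mapsto(x,H_q)$ maps $Y$ birationally onto $\hX$. We may therefore evaluate (\ref{hyp}) on $[Y]$.

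The map $q\mapsto H_q$ is $\ell$ followed by a linear embedding $\check\P^2\to\check\P^{n+1}$. So on $Y$ the class $u$ is $d^*$ times the class of a fibre $L_q$, which is a linear subspace of $\P^{n+1}$. Hence
\begin{gather*}
u^2=0,\qquad \langle h^{n-1}u,[Y]\rangle=d^*,\qquad \langle h^n,[Y]\rangle=\deg X=d,
\end{gather*}
and (\ref{hyp}) becomes $s_n[X]=(n+2)d-(d+nd^*)$.
\end{proof}

We apply Lemma~\ref{cone} to two hypersurfaces in $\P^{n+1}$:
\begin{gather*}
A_n=\{x_0x_2^2-x_1^3=0\},\qquad B_n=\{x_0^5+x_1^5+x_2^5=0\}.
\end{gather*}
The plane cubic has normalization $(y:z)\mapsto(y^3:yz^2:z^3)$, along which the gradient is $z^3\cdot(z^3,-3y^2z,2y^3)$. The three cubic forms in parentheses have no common zero on $\P^1$, so $d^*=3$. The plane quintic is smooth, so its partial derivatives are quartic forms with no common zero on it, and $d^*=4\cdot5=20$. Thus
\begin{gather*}
s_n[A_n]=3,\qquad s_n[B_n]=5-15n.
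\end{gather*}
Writing $mZ$ for the disjoint union of $m$ copies of $Z$, we set
\begin{gather*}
K_+=(10n-3)A_n\sqcup 2B_n,\qquad K_-=(5n-2)A_n\sqcup B_n .
\end{gather*}
Then $s_n[K_+]=1$ and $s_n[K_-]=-1$, as required.
\end{proof}

\begin{remark}
The proof shows that the variety in the Theorem can always be taken to be a disjoint union of products of the cones $A_i$ and $B_i$, $1\le i\le n$, over one fixed cubic and one fixed quintic.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Aluffi} P.~Aluffi, \emph{Projective duality and a Chern--Mather involution}, arXiv:1601.05427.

\bibitem{Buryak} A.~Y.~Buryak, \emph{Existence of a singular projective variety with an arbitrary set of characteristic numbers}, arXiv:0906.2287.

\bibitem{EG} W.~Ebeling, S.~M.~Gusein-Zade, \emph{Chern obstructions for collections of 1-forms on singular varieties}, arXiv:math/0503422.

\bibitem{Hirzebruch} F.~Hirzebruch, \emph{Topological methods in algebraic geometry}, 3rd ed., Springer, 1966.

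\bibitem{Merkurjev} A.~Merkurjev, \emph{Algebraic oriented cohomology theories}, Contemp. Math. \textbf{300}, Amer. Math. Soc., 2002, 171--193.

\bibitem{MS} J.~W.~Milnor, J.~D.~Stasheff, \emph{Characteristic classes}, Ann. of Math. Studies \textbf{76}, Princeton University Press, 1974.

\bibitem{Piene} R.~Piene, \emph{Polar classes of singular varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 247--276.

\bibitem{Stong} R.~E.~Stong, \emph{Notes on cobordism theory}, Princeton University Press, 1968.

\end{thebibliography}

\end{document}
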